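\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{hyp}[theorem]{Hypothesis}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\step}[1]{\medskip\noindent\textbf{\# #1.}}

\title[Small mutation limit with competition]{Small mutation limit of an integro--differential Lotka--Volterra equation: uniqueness for fat tails, non--uniqueness for thin tails}
\author{Claude}
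\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the small mutation limit of a selection--mutation equation with a continuous trait and Lotka--Volterra competition, a setting in which many traits may coexist. When the mutation kernel is fat--tailed, we prove that the limit exists and is unique, in every dimension and for every positive semi-definite competition kernel. It solves a constrained control problem with jumps, and it converges to the evolutionarily stable state at an explicit rate. When the mutation kernel is thin--tailed, we prove that the corresponding statement is false. With a scalar trait, two resources and smooth data, the constrained Hamilton--Jacobi equation of adaptive dynamics can have two solutions, each of which is a limit of the original model.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{The model}

The subject of this paper is the limit $\e\to0$ in
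\begin{equation}\label{eq:main}
\begin{cases}
\e\,\partial_t n_\e=J_\e*n_\e-n_\e+n_\e\Big(r(x)-\displaystyle\int_{\R^d}K(x,y)\,n_\e(t,y)\,dy\Big)&\text{in }(0,\infty)\times\R^d,\\
n_\e(0,\cdot)=n_\e^0 .
\end{cases}
\end{equation}
Here $n_\e$ is the density of individuals with trait $x$, $r$ is their growth rate and $K$ measures competition. The probability density $J_\e$ is the law of a mutation, and it concentrates at the origin as $\e\to0$.

Diekmann, Jabin, Mischler and Perthame \cite{DJMP} proposed to analyze such limits through the Hopf--Cole transform
\[
u_\e:=-\e\ln n_\e .
\]
For thin--tailed kernels, subsequences of $u_\e$ converge to a solution of a Hamilton--Jacobi equation, coupled to the unknown limiting population by a constraint \cite{PB,BMP}. The method is predictive only if this constrained problem determines its solution. It does when all individuals compete for a single resource, as shown in special cases in \cite{PB,MR} and in great generality by Calvez and Lam \cite{CL}. However, a single resource generically sustains a single trait, which excludes the evolutionary branching that motivated \cite{DJMP}. For several resources, Champagnat and Jabin \cite{CJ} derived the limit along subsequences. To our knowledge, general uniqueness results in that setting are confined to finite sets of traits \cite{CH,KB}.

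Fat--tailed mutations were brought into this theory by M\'el\'eard and Mirrahimi \cite{MM} for the fractional Laplacian, and by Bouin, Garnier, Henderson and Patout \cite{BGHP} for convolution kernels, in connection with accelerating fronts \cite{Garnier}. In \cite{BGHP} the growth rate does not depend on the trait, and that dependence is left as an open problem. Mirrahimi \cite{Mir} allowed it for the fractional Laplacian and a single resource, and obtained convergence along subsequences.

We show that, once coexistence is possible, uniqueness depends on the tail of the mutation kernel. It holds for fat tails and fails for thin tails.

We write $\langle\varphi,\nu\rangle=\int\varphi\,d\nu$, $K\nu(x)=\int K(x,y)\,\nu(dy)$ and $\varrho(h)=\min\{1,|h|\}$. The next two hypotheses are in force unless otherwise stated.

\begin{hyp}[Selection and competition]\label{hyp:K}
The functions $r$ and $K$ are bounded and Lipschitz. There are a closed ball $\Omega$ and $r_0>0$ such that $r\le-r_0$ outside $\Omega$. Moreover $K(x,y)=K(y,x)\ge0$, $K(x,x)>0$, and
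\begin{equation}\label{eq:psd}
\|\nu\|_K^2:=\langle K\nu,\nu\rangle\ge0\qquad\text{for every finite signed measure }\nu .
\end{equation}
We call $K$ \emph{strictly positive} if equality holds only for $\nu=0$.
\end{hyp}

This covers the mean competition $K\equiv1$ discussed in \cite{BGHP}, competition for several resources $K(x,y)=\sum_i\eta_i(x)\eta_i(y)$, and the Gaussian kernel, which is strictly positive. The Cauchy--Schwarz inequality, and a partition of $\Omega$ into small pieces, give respectively
\begin{equation}\label{eq:CS}
\|K\nu\|_\infty\le C\|\nu\|_K,\qquad\text{and}\qquad \langle K\nu,\nu\rangle\ge c\,\nu(\Omega)^2\quad\text{if }\nu\ge0 .
\end{equation}
The second inequality does not use \eqref{eq:psd}.

\begin{hyp}[Initial data]\label{hyp:init}
Each $n_\e^0=e^{-u_\e^0/\e}$ is positive, bounded and continuous, and $\sup_\e\int n_\e^0<\infty$. There is a continuous function $u^0$, tending to $+\infty$ at infinity, such that $\min\{u_\e^0,M\}\to\min\{u^0,M\}$ uniformly for every $M$.
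\end{hyp}

\subsection*{The fat--tailed regime}

We make mutations small by dilating a fixed kernel.

\begin{hyp}[Fat--tailed kernel]\label{hyp:fat}
The probability density $J$ satisfies
\[
-\ln\big(|z|^dJ(z)\big)\sim g(|z|)\qquad\text{as }|z|\to\infty,
\]
where $g$ is positive, continuous, increasing and regularly varying of index $\alpha\in[0,1)$, with $\liminf_{s\to\infty}g(s)/\ln s>0$. We set
\[
J_\e(h)=\sigma_\e^{-d}J(h/\sigma_\e),\qquad \sigma_\e=1/g^{-1}(1/\e).
\]
\end{hyp}

The relation between $\sigma_\e$ and $\e$ only fixes the unit of time. It is chosen so that a mutation $h\neq0$ has probability density $e^{-(F(h)+o(1))/\e}$, where
\[
F(h)=|h|^\alpha\quad\text{for }h\ne0,\qquad F(0)=0 .
\]
Note that $F$ is subadditive, that $F\ge\varrho$, and that $F(h)/|h|\to\infty$ as $h\to0$.

\begin{example}[Sub--exponential kernels]
If $J\propto e^{-|z|^\alpha}$ with $0<\alpha<1$, we take $g(s)=s^\alpha$ and $\sigma_\e=\e^{1/\alpha}$. This dilation is the contraction $|h|\mapsto f^{-1}(\e f(|h|))$ of \cite{BGHP} for $f(s)=s^\alpha$.
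\end{example}

\begin{example}[Polynomial kernels]
If $J\propto(1+|z|^2)^{-(d+\beta)/2}$ with $\beta>0$, we take $g(s)=\beta\ln(1+s)$. Then $\sigma_\e\sim e^{-1/(\beta\e)}$ and $\alpha=0$, so that every mutation has cost one.
\end{example}

A \emph{lineage} $\gamma$ on $[0,t]$ is a finite list of traits $x_0,\dots,x_k$ and of times $0\le s_1\le\dots\le s_k\le t$. We view it as the step function that jumps from $x_{i-1}$ to $x_i$ at time $s_i$. It starts at $x_0$, ends at $x_k$, and has cost $\cC(\gamma)=\sum_iF(x_i-x_{i-1})$.

\begin{definition}\label{def:sol}
Let $(\mu_t)$ be a measurable family of nonnegative measures on $\Omega$ with locally bounded mass. Put $R(t,x)=r(x)-K\mu_t(x)$ and
\begin{equation}\label{eq:value}
u(t,x)=\inf\Big\{u^0(x_0)+\cC(\gamma)-\int_0^tR(s,\gamma(s))\,ds\ :\ \gamma\text{ is a lineage on }[0,t]\text{ ending at }x\Big\}.
\end{equation}
The pair $(u,\mu)$ \emph{solves the limit problem} if
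\begin{equation}\label{eq:constraint}
u\ge0,\qquad\text{and}\qquad\mu_t\big(\{u(t,\cdot)>0\}\big)=0\quad\text{for a.e. }t .
\end{equation}
\end{definition}

We call the expression in braces in \eqref{eq:value} the \emph{action} of $\gamma$. Our main result is the following.

\begin{theorem}\label{thm:main}
Assume Hypothesis \ref{hyp:fat}. The limit problem has a solution $(u,\mu)$ on $[0,\infty)$. Any two solutions on an interval $[0,T]$ have the same $u$, and the same $K\mu_t$ for a.e. $t$; if $K$ is strictly positive, they have the same $\mu$. As $\e\to0$, the whole family $u_\e$ converges to $u$ locally uniformly on $(0,\infty)\times\R^d$.
\end{theorem}

Nothing is assumed about the set $\{u=0\}$, the number of coexisting traits, concavity, or the regularity of $\mu$ in time.

To describe the population itself, we use MacArthur's functional \cite{Mac},
\[
\cE(\nu)=\tfrac12\langle K\nu,\nu\rangle-\langle r,\nu\rangle .
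\]
For a compact set $Z\subset\Omega$, a minimizer of $\cE$ among the nonnegative measures on $Z$ is called an \emph{evolutionarily stable distribution} (ESD) of $Z$; see Jabin and Raoul \cite{JR}. It exists, and $K\nu$ does not depend on the choice of the minimizer $\nu$. Let $\nu_t$ be an ESD of $Z_t=\{x\in\Omega:u(t,x)=0\}$, let $E(t)=\cE(\nu_t)$, and let $\nu_*$ be an ESD of $\Omega$.

\begin{theorem}\label{thm:n}
Assume Hypothesis \ref{hyp:fat}. Then:
\begin{itemize}
\item[(a)] $\mu_t$ is an ESD of $Z_t$ for a.e. $t$, and $E$ is nonincreasing and right--continuous;
\item[(b)] if $E$ is continuous at $t>0$, which holds outside a countable set, then $Kn_\e(t)\to K\nu_t$ uniformly; if moreover $K$ is strictly positive, then $n_\e(t)\to\nu_t$ narrowly;
\item[(c)] $\|\nu_t-\nu_*\|_K^2\le 2\langle u^0,\nu_*\rangle/t$ for all $t>0$.
\end{itemize}
\end{theorem}

In particular, if $K$ is strictly positive and $\nu_*$ charges more than one trait, then the population is polymorphic at all large times, whatever its initial state. The next example shows that the evolution need not be gradual.

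\begin{example}[Stasis followed by a jump]
Let $\alpha>0$, $u^0=F(\cdot-\bar x)$ and $r(\bar x)>0$. Let $\bar\nu=r(\bar x)K(\bar x,\bar x)^{-1}\delta_{\bar x}$ be the resident equilibrium, and suppose that the invasion fitness $S=r-K\bar\nu$ is positive somewhere. Since $S$ is Lipschitz and $S(\bar x)=0$, the quantity
\[
\frac1{t_1}=\sup_{x\ne\bar x}\frac{S(x)}{|x-\bar x|^\alpha}
\]
is attained at some $x_*\neq\bar x$. Take $\mu_t\equiv\bar\nu$. Considering the fittest trait visited by a lineage, and using the subadditivity of $F$, we get $u(t,\cdot)\ge(1-t/t_1)u^0$ for $t\le t_1$. Also $u(t,\bar x)=0$. This is therefore the solution on $[0,t_1]$, and the population stays at $\bar x$ even if $\nabla S(\bar x)\ne0$. At time $t_1$, the distant trait $x_*$ enters $Z_t$ and $E$ jumps.
\end{example}

Among symmetric kernels, the positivity assumption is optimal.

\begin{proposition}\label{prop:necessary}
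Suppose that $K$ satisfies Hypothesis \ref{hyp:K} except for \eqref{eq:psd}, which fails. Then there are $r$, $u^0$ and $T>0$ for which the limit problem has two solutions on $[0,T]$ with different $K\mu$.
\end{proposition}

The proof of Theorem \ref{thm:main} rests on one observation: in the fat--tailed limit, mutations affect the population only after a fixed delay. Over a short time, the gain from a mutation is smaller than its cost, so a lineage that is abundant at time $t$ has not mutated recently. On short intervals the problem thus reduces to one without mutations. There, uniqueness follows from the classical monotonicity argument for Moreau's sweeping process \cite{Moreau}. We pass to the limit with the Feynman--Kac formula, as Champagnat and Henry did in \cite{CH}.

\subsection*{The thin--tailed regime}

We now turn to the classical scaling.

\begin{hyp}[Thin--tailed kernel]\label{hyp:thin}
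We have $d=1$ and $J_\e(h)=\e^{-1}J(h/\e)$, where $J$ is an even probability density such that $H(p)=\int(e^{pz}-1)J(z)\,dz$ is finite for every $p\in\R$.
\end{hyp}

With $R=r-K\mu_t$ as before, the limit problem becomes the constrained Hamilton--Jacobi equation
\begin{equation}\label{eq:HJ}
\partial_tu+H(\partial_xu)+R=0,\qquad u(0,\cdot)=u^0,\qquad u\ge0,\qquad \mu_t\big(\{u(t,\cdot)>0\}\big)=0 .
\end{equation}
We understand the equation through the Lax--Oleinik formula. That is, in \eqref{eq:value} lineages are replaced by absolutely continuous paths, and $\cC(\gamma)$ by $\int_0^tL(\dot\gamma)\,ds$, where $L$ is the Legendre transform of $H$.

\begin{theorem}\label{thm:thin}
Let $J$ be any kernel satisfying Hypothesis \ref{hyp:thin}. There are smooth functions $r$, $u^0$ and $\eta_\pm\ge0$, disjoint intervals $U_1,U_2$ and a time $T_0>0$ such that
\[
K(x,y)=\eta_+(x)\eta_+(y)+\eta_-(x)\eta_-(y)
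\]
and $r$ satisfy Hypothesis \ref{hyp:K}, and the following holds. Problem \eqref{eq:HJ} has two solutions $(u^j,\mu^j)$, $j=1,2$, such that for a.e. $t\in(0,T_0)$,
\[
\mu^j_t\text{ is nonzero and carried by }U_j,\qquad u^1(t,\cdot)\ne u^2(t,\cdot),\qquad K\mu_t^1\ne K\mu^2_t .
\]
Each of them is the limit of a sequence of solutions of \eqref{eq:main} whose initial data satisfy Hypothesis \ref{hyp:init} with the same $u^0$.
\end{theorem}

Thus the uniqueness theorem of \cite{CL} has no analogue for two resources. Since both solutions are limits of \eqref{eq:main}, no admissibility condition can select the limit from $u^0$.

The mechanism is as follows. With thin tails, the ancestors of the abundant individuals lag behind the abundant trait of their time. We build two species with very different lags, so that each one, when resident, competes more strongly with the ancestors of the other than with its own.

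\begin{remark}
Two cases are not settled here. First, the kernel $K$ in Theorem \ref{thm:thin} has rank two, and the two species initially use the resources in the same way. We do not know whether \eqref{eq:HJ} can have several solutions when $K$ is strictly positive. Second, when $0<f'(0)<\infty$ the contraction of \cite{BGHP} is not a dilation. It produces a nonzero Hamiltonian, as does the one in \cite{Mir}, and Theorem \ref{thm:main} does not apply to it.
\end{remark}

Below, $C$ and $c$ denote positive constants that do not depend on $\e$ and may vary between occurrences.

\section{The uniqueness result: proof of Theorem \ref{thm:main}}

We first state two compactness results, whose proofs are postponed to Section \ref{sec:limit}. Let $\omega_\e=\int\varrho\,J_\e$.

\begin{lemma}\label{lem:mass}
Under either Hypothesis \ref{hyp:fat} or Hypothesis \ref{hyp:thin}, problem \eqref{eq:main} has a unique global positive solution, continuously differentiable in time with values in $L^1\cap C_b$, and
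\[
\int n_\e(t)\le C,\qquad \int\min\{1,\dist(x,\Omega)\}\,n_\e(t,x)\,dx\le C\big(e^{-r_0t/\e}+\omega_\e\big).
\]
Here $C$ depends only on $r$, $K$ and $\sup_\e\int n^0_\e$. In both cases $\omega_\e\to0$, and $\omega_\e=o(\e)$ in the fat--tailed case.
\end{lemma}

\begin{proposition}\label{prop:limit}
Under either hypothesis, every sequence $\e\to0$ has a subsequence along which $n_\e\to\mu$ narrowly on $[0,T]\times\R^d$ for all $T$, and $u_\e\to u$ locally uniformly on $(0,\infty)\times\R^d$. The pair $(u,\mu)$ solves the corresponding limit problem.
\end{proposition}

\subsection{Mutations act with a delay}

Let $(u,\mu)$ be as in Definition \ref{def:sol}, on an interval $[0,T]$. Since $r$ and $K$ are bounded and Lipschitz, there is $\ell>0$ such that
\begin{equation}\label{eq:ell}
|R|\le\ell,\qquad|R(t,x)-R(t,y)|\le\ell\,\varrho(x-y).
\end{equation}
Prolonging a lineage by a constant gives, for $s\le t$,
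\begin{equation}\label{eq:DPP}
u(t,x)\le\tilde u_s(t,x):=u(s,x)-\int_s^tR(s',x)\,ds' .
\end{equation}
Replacing each jump time $s_i$ by $\min\{s_i,s\}$ gives $u(s,x)\le u(t,x)+\ell(t-s)$. Hence $u$ is Lipschitz in time. On a compact set, $u$ is unchanged if $u^0$ is replaced by the uniformly continuous function $\min\{u^0,M\}$, with $M$ large. Translating lineages, we conclude that $u$ is continuous.

\begin{lemma}\label{lem:delay}
Assume that $u\ge0$, and let $\tau=1/(2\ell)$. If $0\le s\le t\le s+\tau$, then $\tilde u_s(t,\cdot)$ is nonnegative and has the same zeros as $u(t,\cdot)$.
\end{lemma}

\begin{proof}
By \eqref{eq:DPP}, $\tilde u_s\ge u\ge0$. Consider a lineage on $[0,t]$ ending at $x$. Let $y$ be its trait after all the jumps made up to time $s$, and let $\theta$ be the total cost of the later jumps. Since $F\ge\varrho$ and $\varrho$ is subadditive, each trait $x'$ visited after time $s$ satisfies $\varrho(x'-y)\le\theta$. This includes $x'=x$. By \eqref{eq:ell}, the action is at least
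\[
u(s,y)+\theta-\int_s^tR(s',y)\,ds'-\ell\tau\theta=\tilde u_s(t,y)+\frac\theta2 .
\]
Therefore
\[
u(t,x)\ge\inf_y\Big\{\tilde u_s(t,y)+\tfrac12\varrho(x-y)\Big\}.
\]
Both terms in the braces are nonnegative. If $u(t,x)=0$, there are thus $y_k\to x$ with $\tilde u_s(t,y_k)\to0$, and $\tilde u_s(t,x)=0$ by continuity.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main} assuming Proposition \ref{prop:limit}}

\begin{proof}
Let $(u^1,\mu^1)$ and $(u^2,\mu^2)$ be two solutions on $[0,T]$, and fix $\ell$ such that \eqref{eq:ell} holds for both. Suppose that $K\mu^1=K\mu^2$ a.e. on $[0,s]$, which is trivially true for $s=0$. Then $u^1(s,\cdot)=u^2(s,\cdot)$ by \eqref{eq:value}.

For $s\le t\le\min\{s+\tau,T\}$, set $W_t=\int_s^t(\mu^1_{s'}-\mu^2_{s'})\,ds'$, so that
\[
\tilde u^1_s(t,\cdot)-\tilde u^2_s(t,\cdot)=KW_t .
\]
By Lemma \ref{lem:delay} and \eqref{eq:constraint}, $\tilde u^j_s\ge0$ and $\langle\tilde u_s^j(t),\mu^j_t\rangle=0$ for a.e. such $t$. Hence
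\[
\langle KW_t,\mu^1_t-\mu^2_t\rangle=-\langle\tilde u_s^1(t),\mu_t^2\rangle-\langle\tilde u_s^2(t),\mu^1_t\rangle\le0 .
\]
By the symmetry of $K$ and Fubini's theorem,
\[
\tfrac12\|W_t\|_K^2=\int_s^t\langle KW_{s'},\mu^1_{s'}-\mu^2_{s'}\rangle\,ds'\le0 .
\]
Thus $KW_t\equiv0$ by \eqref{eq:psd} and \eqref{eq:CS}, and $K\mu^1=K\mu^2$ a.e. up to time $\min\{s+\tau,T\}$.

As $\tau$ does not depend on $s$, finitely many steps give $K\mu^1=K\mu^2$ a.e. on $[0,T]$, and so $u^1=u^2$. In particular $\|\mu_t^1-\mu^2_t\|_K=0$ a.e., which gives $\mu^1=\mu^2$ if $K$ is strictly positive. Existence follows from Proposition \ref{prop:limit}. So does the convergence of the whole family, since all subsequential limits of $u_\e$ coincide.
\end{proof}

\subsection{The role of positivity: proof of Proposition \ref{prop:necessary}}

\begin{proof}
By approximation, \eqref{eq:psd} fails for a measure carried by a finite set $X$. Let $\nu=\sum_{x\in X}\delta_x$, choose an admissible $r$ with $r=K\nu$ on $X$, and let $u^0=\dist(\cdot,X)$. On the cone of nonnegative measures on $X$, $\nu$ is an interior critical point of $\cE$ with a direction of negative curvature. A minimizer $\nu'$ exists by the second inequality in \eqref{eq:CS}, and $\cE(\nu')<\cE(\nu)$.

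Take either $\mu_t\equiv\nu$ or $\mu_t\equiv\nu'$. In both cases $R\le0$ on $X$ and $R=0$ on the support of $\mu_t$. Along any lineage,
\[
R(\gamma(s))\le\ell\min\{1,\dist(\gamma(s),X)\}\le\ell\big(u^0(x_0)+\cC(\gamma)\big),
\]
so $u\ge0$ for $t\le1/\ell$. Constant lineages show that $u=0$ on the support of $\mu_t$. Both choices are therefore solutions. Finally, $\cE(\nu)=-\frac12\langle K\nu,\nu\rangle$ and $\cE(\nu')=-\frac12\langle K\nu',\nu'\rangle$. By symmetry, these numbers would be equal if $K\nu=K\nu'$.
\end{proof}

\section{The limiting population: proof of Theorem \ref{thm:n}}

By \eqref{eq:CS}, every compact set $Z\subset\Omega$ has an ESD, whose mass is bounded independently of $Z$. The identity
\begin{equation}\label{eq:quad}
\cE(\nu')=\cE(\nu)-\langle r-K\nu,\nu'-\nu\rangle+\tfrac12\|\nu'-\nu\|_K^2
\end{equation}
shows that a measure $\nu\ge0$ on $Z$ is an ESD if and only if $r-K\nu\le0$ on $Z$, with equality $\nu$-almost everywhere. In that case
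\begin{equation}\label{eq:gap}
\tfrac12\|\nu'-\nu\|_K^2\le\cE(\nu')-\cE(\nu)\qquad\text{for all }\nu'\ge0\text{ on }Z .
\end{equation}
In particular, $K\nu$ is the same for all ESDs of $Z$.

\subsubsection*{Part (a): the population is stable on $Z_t$}
Since $R$ is Lipschitz in $x$, almost every $t$ is a Lebesgue point of $R(\cdot,x)$ for all $x$ simultaneously. Fix such a $t>0$ and $x\in Z_t$. For small $h>0$, \eqref{eq:DPP} and Lemma \ref{lem:delay} give
\[
\int_t^{t+h}R(s,x)\,ds\le-u(t+h,x)\le0,\qquad\int_{t-h}^tR(s,x)\,ds=u(t-h,x)\ge0 .
\]
Hence $R(t,\cdot)=0$ on $Z_t$, and $\mu_t$ is an ESD of $Z_t$ for a.e. $t$.

Let $\nu\ge0$ be any measure on $\Omega$. By \eqref{eq:quad}, $E(t)\le\cE(\nu)+\langle R(t),\nu\rangle$ for a.e. $t$. We integrate in time and use \eqref{eq:DPP} together with $u\ge0$:
\begin{equation}\label{eq:EVI}
\int_s^tE(s')\,ds'\le(t-s)\,\cE(\nu)+\langle u(s),\nu\rangle\qquad\text{for }0\le s<t .
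\end{equation}
The choice $\nu=\nu_s$ shows that the average of $E$ over $(s,t)$ is at most $E(s)$. Moreover $E$ is lower semicontinuous, because if $t_k\to t$, then each limit point of $\nu_{t_k}$ is carried by $Z_t$.

Suppose that $E(t)>E(s)$ for some $t>s$. Let $s_*\ge s$ be the left endpoint of the component of the open set $\{E>E(s)\}$ that contains $t$. Then $E(s_*)\le E(s)$, whereas the average of $E$ over $(s_*,t)$ exceeds $E(s)$. This is a contradiction. Thus $E$ is nonincreasing and, being lower semicontinuous, it is right--continuous.

\subsubsection*{Part (b): convergence of $n_\e$}
Let $R_\e=r-Kn_\e$. By Lemma \ref{lem:mass}, it satisfies \eqref{eq:ell} uniformly in $\e$, and
\[
\frac d{dt}\cE(n_\e)=-\frac1\e\int R_\e^2\,n_\e-\frac1\e\int R_\e\,(J_\e*n_\e-n_\e)\le\frac{C\omega_\e}\e=o(1).
\]
Fix a point $t>0$ of continuity of $E$. Take any subsequence as in Proposition \ref{prop:limit} along which, in addition, $n_\e(t)\to\nu$ narrowly. The family $n_\e(t)$ is tight by Lemma \ref{lem:mass}, and $\nu$ is carried by $Z_t$.

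Let $s<t$. Integrating \eqref{eq:main} shows that $\int_s^t\langle R_\e,n_\e\rangle=O(\e)$. Since $\cE(n_\e)=-\frac12\langle r,n_\e\rangle-\frac12\langle R_\e,n_\e\rangle$, part (a) gives
\[
\int_s^t\cE(n_\e)\longrightarrow-\frac12\int_s^t\langle r,\mu_{s'}\rangle\,ds'=\int_s^tE .
\]
Together with the differential inequality above, this yields $\cE(\nu)\le(t-s)^{-1}\int_s^tE$. Letting $s\uparrow t$, we get $\cE(\nu)\le E(t)$. So $\nu$ is an ESD of $Z_t$, and $K\nu=K\nu_t$. Finally $Kn_\e(t)\to K\nu$ uniformly, because the functions $K(x,\cdot)$ are uniformly bounded and uniformly Lipschitz. As the subsequence was arbitrary, (b) follows.

\subsubsection*{Part (c): large times}
Apply \eqref{eq:EVI} with $s=0$ and $\nu=\nu_*$. Since $E$ is nonincreasing and $u(0,\cdot)\le u^0$, we have $t\,(E(t)-\cE(\nu_*))\le\langle u^0,\nu_*\rangle$. We conclude with \eqref{eq:gap}. \qed

\section{The thin--tailed regime: proof of Theorem \ref{thm:thin}}

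The function $H$ is smooth, even, strictly convex and superlinear, with $H(0)=0$. In particular $L\ge0$, $L(0)=0$ and $L(v)\ge|v|-H(1)$.

\subsection{Construction of the data}

Set
\[
(v_1,b_1)=(101,1),\qquad(v_2,b_2)=(1,-1),\qquad c_j=\big(v_j/H''(0)\big)^{1/2}.
\]
Near the point $x=j$, for $j=1,2$, we use the coordinate $w=c_j(x-j)$. On $U_j=\{|w|\le\delta\}$, we define
\begin{equation}\label{eq:data}
r=1+w,\qquad\eta=w+b_jw^2,\qquad u^0=\frac{w^2}2+\frac{v_j}6w^3+p_j(w),
\end{equation}
where $p_1(w)=kw^4+k'w^5$ and $p_2=0$. The constants $k,k'$ are chosen in Lemma \ref{lem:tune}. Given these, $\delta\le1/2$ is so small that $U_1\cap U_2=\emptyset$ and $\partial_w^2u^0\ge1/2$ on both intervals.

We extend these functions smoothly so that $|\eta|\le1$, $u^0>0$ outside $\{1,2\}$, and $r=-1$, $\eta=0$, $u^0=|x|$ for large $|x|$. With $\eta_\pm=(1\pm\eta)/\sqrt2$, we have $K(x,y)=1+\eta(x)\eta(y)$, and Hypothesis \ref{hyp:K} holds. For any $\mu$,
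\begin{equation}\label{eq:Rthin}
R(t,x)=r(x)-m(t)-I(t)\eta(x),\qquad m(t)=\mu_t(\R),\qquad I(t)=\langle\eta,\mu_t\rangle .
\end{equation}

For a bounded measurable function $I$, let
\[
\cA_I(\gamma)=u^0(\gamma(0))+\int_0^t\big[L(\dot\gamma)-r(\gamma)+I(s)\eta(\gamma)\big]\,ds,\qquad a_j^I(t)=\min_{\gamma:[0,t]\to U_j}\cA_I(\gamma).
\]
Both endpoints are free, and minimizers exist by Tonelli's theorem. Since $L(v)\ge|v|-H(1)$,
\begin{equation}\label{eq:local}
u^0(\gamma(0))+\int_0^t|\dot\gamma|\le\cA_I(\gamma)+Ct .
\end{equation}
Hence, for small $t$, every path in $\R$ with $\cA_I(\gamma)\le Ct$ stays in the interior of $U_1$ or of $U_2$. This applies to the minimizers for $a_j^I(t)$, by comparison with the constant path $\gamma\equiv j$. In the estimates below, $t$ is small, and all constants depend only on the data and on the bounds assumed on $I$.

\begin{lemma}\label{lem:paths}
Let $\gamma$ be a minimizer for $a_j^I(t)$, with coordinate $w(s)$. Then $w(s)=O(t)$. If $I(s)=O(s)$, then $w(s)=t+O(t^2)$. If $I(s)=s+O(s^2)$, then
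\begin{align}
w(s)&=t-\frac{t^2}2-\frac{v_j}2(t-s)^2+O(t^3),\label{eq:w}\\
\eta(\gamma(s))&=P_j(s,t)+O(t^3),\qquad P_j(s,t):=t+\Big(b_j-\frac12\Big)t^2-\frac{v_j}2(t-s)^2 .\label{eq:P}
\end{align}
\end{lemma}

\begin{proof}
The Euler--Lagrange equation and the two natural boundary conditions read
\begin{equation}\label{eq:EL}
q(s)=\int_s^t\big[1-I(s')(1+2b_jw(s'))\big]\,ds',\qquad\dot w=c_jH'(c_jq),\qquad\partial_wu^0(w(0))=q(0).
\end{equation}
Note that $c_jH'(c_jq)=v_jq+O(q^3)$. As $I$ is bounded, $q=O(t)$, and so $w=O(t)$. If $I(s)=O(s)$, then $q(s)=t-s+O(t^2)$, and so $w(s)=t+O(t^2)$.

If $I(s)=s+O(s^2)$, then $q(0)=t-t^2/2+O(t^3)$. Since $\partial_wu^0=w+v_jw^2/2+O(w^3)$, we obtain $w(0)=t-(1+v_j)t^2/2+O(t^3)$. Also
\[
w(s)-w(0)=\frac{v_j}2\big(t^2-(t-s)^2\big)+O(t^3).
\]
This proves \eqref{eq:w}, and \eqref{eq:P} follows from \eqref{eq:data}.
\end{proof}

We choose $k$ and $k'$ so that the two species perform equally well, to high order, in the reference environment
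\[
\bar I(s)=s+s^2/2 .
\]

\begin{lemma}\label{lem:tune}
There are $k,k'$ such that $a_1^{\bar I}(t)-a_2^{\bar I}(t)=O(t^6)$.
\end{lemma}

\begin{proof}
For $I=\bar I$, system \eqref{eq:EL} is a smooth Hamiltonian system for $(w,q)$, with the conditions $q(0)=\partial_wu^0(w(0))$ and $q(t)=0$. Since $\partial_w^2u^0(0)=1$, the implicit function theorem gives a unique small solution, depending smoothly on $t$ near $0$. Thus, for small $t\ge0$, $a_j^{\bar I}$ is smooth and does not depend on $\delta$. Because $\dot\gamma(t)=0$, its derivative is
\[
\frac{d}{dt}a_j^{\bar I}(t)=-r(\gamma(t))+\bar I(t)\eta(\gamma(t))=-1-t+\frac32t^2+O(t^3),
\]
by \eqref{eq:w}. The right hand side is the same for both $j$, so $a_1^{\bar I}-a_2^{\bar I}=O(t^4)$.

For any $k,k'$, minimizers start at $w(0)=t+O(t^2)$. Adding $\kappa w^i$ to $p_1$, with $i\in\{4,5\}$, therefore changes $a_1^{\bar I}(t)$ by $\kappa t^i+O(t^{i+1})$; to see this, test each of the two problems with the minimizer of the other. We choose $k$ to cancel the coefficient of $t^4$, and then $k'$ to cancel that of $t^5$.
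\end{proof}

\subsection{Each species excludes the other}

Let $\{j,l\}=\{1,2\}$. Let $\chi_l$ be smooth, with values in $[0,1]$, equal to $1$ on $U_l$ and to $0$ on $U_j$. For $\lambda\in[0,1]$ and $\e\le1$, consider the initial data
\begin{equation}\label{eq:pert}
n^0_\e=\exp\big(-(u^0+\lambda\chi_l)/\e\big).
\end{equation}
By Lemma \ref{lem:mass}, the resulting solutions have mass at most $C_0$, independently of $\lambda$ and $\e$.

Let $(u,\mu)$ solve \eqref{eq:HJ} with initial datum $u^0+\lambda\chi_l$ and mass at most $C_0$. With the notation \eqref{eq:Rthin}, the least actions of paths in $U_j$ and in $U_l$ are
\[
A_j(t)=a_j^I(t)+\int_0^tm,\qquad A_l(t)=\lambda+a_l^I(t)+\int_0^tm .
\]
They are continuous and nonnegative. By \eqref{eq:local}, for small $t$, each zero of $u(t,\cdot)$ is the endpoint of a minimizer for $a_i^I(t)$, for some $i$ with $A_i(t)=0$. Conversely, if $A_i(t)=0$, then $u(t,\cdot)$ has a zero in $U_i$.

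\begin{lemma}\label{lem:excl}
There is $T_0>0$, independent of $\lambda$ and of the solution, with the following property. Let $t\le T_0$, and suppose that $\mu_s$ is carried by $U_j$ for a.e. $s<t$. Then, for a.e. $s<t$,
\begin{equation}\label{eq:I}
m(s)=1+s+O(s^2),\qquad I(s)=\bar I(s)+b_js^2+O(s^3),
\end{equation}
and moreover $A_j(t)=0$ and $A_l(t)\ge\lambda+t^5/2$.
\end{lemma}

\begin{proof}
\step{The zero set is not empty} Let $A=\min\{A_1,A_2\}$, so that $A(0)=0$. Suppose that $A(s_0)=0$ and $A>0$ on $(s_0,s_1]$. Then $\mu=0$ and $R=r$ a.e. on that interval. Prolonging a minimizer at time $s_0$ by a constant gives $A(s_1)<0$, since $r\ge1/2$ on $U_1\cup U_2$. This is impossible, so $A\equiv0$.

\step{The environment} Let $s$ be a Lebesgue point of $(m,I)$, let $x$ be a zero of $u(s,\cdot)$, and let $\gamma$ be a minimizer ending at $x$. Using $u\ge0$ and $L\ge0$, we have
\[
\int_s^{s+h}R(s',x)\,ds'\le0,\qquad\int_{s-h}^sR(s',\gamma(s'))\,ds'\ge u(s-h,\gamma(s-h))\ge0 .
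\]
Hence $R(s,x)=0$, that is, $m(s)=r(x)-I(s)\eta(x)$.

Now $\mu_s$ is carried by endpoints of minimizers, so the first assertion of Lemma \ref{lem:paths} gives $I(s)=O(s)$. The second assertion then gives $m(s)=1+s+O(s^2)$ and $I(s)=s+O(s^2)$. Thus \eqref{eq:P} applies and, since $\mu_s$ is carried by $U_j$,
\[
I(s)=m(s)\big(P_j(s,s)+O(s^3)\big)=s+\Big(b_j+\frac12\Big)s^2+O(s^3).
\]
This proves \eqref{eq:I}.

\step{Comparison of the two species} We have $\cA_I=\cA_{\bar I}+\int_0^t(I-\bar I)\,\eta(\gamma)\,ds$, with $I-\bar I=O(s^2)$. The minimizers of both functionals satisfy \eqref{eq:P}. Testing each functional with the minimizer of the other, we find
\[
a_i^I(t)=a_i^{\bar I}(t)+\int_0^t(I-\bar I)(s)\,P_i(s,t)\,ds+O(t^6),\qquad i=1,2 .
\]
Next, $P_1-P_2=2t^2-50(t-s)^2$, so that
\[
\int_0^ts^2\,(P_1-P_2)\,ds=\Big(\frac23-\frac{50}{30}\Big)t^5=-t^5 .
\]
Lemma \ref{lem:tune} and \eqref{eq:I} now give $a_1^I-a_2^I=-b_jt^5+O(t^6)$. As $b_1=1$ and $b_2=-1$, in both cases
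\[
A_l(t)-A_j(t)=\lambda+t^5+O(t^6).
\]
We choose $T_0$ so that the remainder is at most $t^5/2$ in absolute value, and recall that $A\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:thin}]
Suppose first that $\lambda>0$. Before the first zero of $A_l$, the measure $\mu$ is carried by $U_j$. By Lemma \ref{lem:excl}, such a zero cannot occur in $[0,T_0]$. This applies to every subsequential limit given by Proposition \ref{prop:limit}. Hence the solutions with data \eqref{eq:pert} satisfy
\[
\int_0^{T_0}\!\!\int_{U_l}n_\e\longrightarrow0\qquad\text{as }\e\to0 .
\]
For $\lambda=1/i$, $i\in\mathbb N$, pick $\e_i\le1/i$ such that this integral is at most $1/i$. The corresponding initial data satisfy Hypothesis \ref{hyp:init} with limit $u^0$. By Proposition \ref{prop:limit}, a subsequence converges to a solution $(u^j,\mu^j)$ of \eqref{eq:HJ} with datum $u^0$. Up to time $T_0$, the measure $\mu^j$ does not charge the interior of $U_l$, so it is carried by $U_j$.

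We apply Lemma \ref{lem:excl} again, now with $\lambda=0$. For $0<t\le T_0$, the function $u^j(t,\cdot)$ has a zero in $U_j$ and none in $U_l$, so $u^1(t,\cdot)\neq u^2(t,\cdot)$. By \eqref{eq:I}, $m^j(t)=1+O(t)$ and $I^1(t)-I^2(t)=2t^2+O(t^3)$ for a.e. $t$. After decreasing $T_0$, neither quantity vanishes. Since $K\mu^j_t=m^j(t)+I^j(t)\eta$ and $\eta$ is not constant, $K\mu_t^1\ne K\mu_t^2$.
\end{proof}

\section{Passing to the limit}\label{sec:limit}

In the fat--tailed case, the kernel enters only through the next lemma. For $\Lambda\ge1$, let $F_\Lambda=\min\{F,\Lambda\varrho\}$.

\begin{lemma}\label{lem:kernel}
Assume Hypothesis \ref{hyp:fat}. For all $\kappa\in(0,1)$, $\Lambda\ge1$, $h\ne0$ and $\delta>0$,
\[
\lim_{\e\to0}\int\big(e^{\kappa F_\Lambda/\e}-1\big)J_\e=0,\qquad\liminf_{\e\to0}\ \e\ln\int_{B(h,\delta)}J_\e\ge-F(h).
\]
\end{lemma}

\subsection{Proof of Proposition \ref{prop:limit}}

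\begin{proof}
By Lemma \ref{lem:mass}, along a subsequence, $n_\e$ converges narrowly on each $[0,T]\times\R^d$ to a measure $\mu_t(dx)\,dt$, where $\mu_t$ is carried by $\Omega$ and has bounded mass. Let $R_\e=r-Kn_\e$ and $R=r-K\mu$, and fix $T$. These functions satisfy \eqref{eq:ell} uniformly. Since the functions $K(x,\cdot)$ are uniformly bounded and uniformly Lipschitz,
\begin{equation}\label{eq:beta}
\beta_\e:=\sup_{t\le T,\ x\in\R^d}\Big|\int_0^t(R_\e-R)(s,x)\,ds\Big|\longrightarrow0 .
\end{equation}

Let $u$ be the value function associated with $R$. It suffices to prove that $u_\e\to u$ locally uniformly for $t>0$. Indeed, the mass bound then forces $u\ge0$, and $n_\e\to0$ locally uniformly on $\{t>0,\ u>0\}$. This gives \eqref{eq:constraint}.

\step{Reduction to Lipschitz data} Let $(s_i,h_i)$ be a Poisson point process on $(0,t)\times\R^d$ with intensity $\e^{-1}ds\,J_\e(h)\,dh$, and let $X(s)=x-\sum_{s_i>s}h_i$. This is a random lineage ending at $x$, and the Feynman--Kac formula reads
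\begin{equation}\label{eq:FK}
n_\e(t,x)=\mathbb E\,e^{-\cB_\e(X)/\e},\qquad\cB_\e(\gamma)=u_\e^0(x_0)-\int_0^tR_\e(s,\gamma(s))\,ds,
\end{equation}
where $x_0$ is the starting point of $\gamma$. Define $\cB$ in the same way from $u^0$ and $R$.

We now keep $R_\e$ fixed and modify the initial data in \eqref{eq:FK}. Replacing $u^0_\e$ by $\min\{u^0_\e,M\}$ changes $n_\e$ by at most $e^{(\ell T-M)/\e}$. For large $M$, this is negligible on a given compact set, on which $u$ is also unaffected by the truncation. Next, both $u_\e$ and $u$ are $1$-Lipschitz functions of the initial datum for the uniform norm, and $\min\{u^0,M\}$ is a uniform limit of bounded Lipschitz functions.

We may thus assume that $u_\e^0=u^0$ is bounded and Lipschitz. There is then $C_1\ge1$ such that $\cB_\e$ and $\cB$ are bounded by $C_1$ and are $C_1$-Lipschitz for the uniform distance between paths. In particular, $u_\e$ is Lipschitz in $x$, uniformly in $\e$. The linear equation solved by $n_\e$ gives $\partial_tu_\e\le1+\ell$. Since $u$ is continuous, pointwise convergence implies locally uniform convergence. We fix $t\in(0,T]$ and $x$.

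\step{Fat tails: lower bound on $u_\e$} Choose $\delta\in(0,1)$ such that $F(h)\ge2C_1|h|$ for $|h|\le\delta$. Let $\Lambda=5C_1/\delta$ and $\kappa\in[1/2,1)$. We claim that every lineage $\gamma$ ending at $x$, with jumps $h_i$, satisfies
\begin{equation}\label{eq:claim}
\cB_\e(\gamma)+\kappa\sum_iF_\Lambda(h_i)\ge u(t,x)-4C_1(1-\kappa)-C\beta_\e .
\end{equation}
A jump with $|h_i|\le\delta$ can be deleted by translating the earlier part of $\gamma$. This changes $\cB_\e$ by at most $C_1|h_i|\le\kappa F_\Lambda(h_i)$, so it does not increase the left hand side. We may therefore assume that $|h_i|>\delta$ for all $i$.

If $\sum F_\Lambda(h_i)>4C_1$, the left hand side is at least $C_1\ge u(t,x)$. Otherwise, since $\Lambda\varrho(h_i)\ge5C_1$, we have $F_\Lambda(h_i)=F(h_i)\ge\delta$ for all $i$. There are then at most $4C_1/\delta$ jumps, and $|\cB_\e(\gamma)-\cB(\gamma)|\le C\beta_\e$ by \eqref{eq:beta}. As $\cB(\gamma)+\cC(\gamma)\ge u(t,x)$ and $\cC(\gamma)\le4C_1$, the claim follows.

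We insert \eqref{eq:claim} in \eqref{eq:FK} and use the exponential formula for Poisson processes:
\[
u_\e(t,x)\ge u(t,x)-4C_1(1-\kappa)-C\beta_\e-t\int\big(e^{\kappa F_\Lambda/\e}-1\big)J_\e .
\]
By Lemma \ref{lem:kernel}, letting $\e\to0$ and then $\kappa\to1$ gives $\liminf u_\e(t,x)\ge u(t,x)$.

\step{Fat tails: upper bound on $u_\e$} In \eqref{eq:value}, it is enough to consider lineages $\gamma$ with nonzero jumps $\bar h_1,\dots,\bar h_k$ at distinct times $\bar s_1,\dots,\bar s_k\in(0,t)$. Fix one of them. For small $\delta$, consider the event on which
\begin{itemize}
\item the Poisson process has exactly one point in each box $(\bar s_i-\delta,\bar s_i+\delta)\times B(\bar h_i,\delta)$;
\item it has no other point with $|h|>\delta$;
\item the lengths of its remaining jumps add up to at most $\delta$.
\end{itemize}
Because $\omega_\e=o(\e)$, the total intensity of $\{|h|>\delta\}$ tends to zero, and so does the expected sum of the lengths of the small jumps. The event thus has probability
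\[
(1+o(1))\prod_{i=1}^k\frac{2\delta}\e\int_{B(\bar h_i,\delta)}J_\e\ \ge\ e^{-(\cC(\gamma)+o(1))/\e},
\]
by Lemma \ref{lem:kernel}. On this event, $\cB_\e(X)\le\cB(\gamma)+C_k(\delta+\beta_\e)$, with $C_k$ independent of $\delta$ and $\e$. We let $\e\to0$, then $\delta\to0$, and minimize over $\gamma$. This gives $\limsup u_\e(t,x)\le u(t,x)$.

\step{Thin tails} Under Hypothesis \ref{hyp:thin}, $X$ is a rescaled L\'evy process with all exponential moments, run backwards from $x$. It satisfies the large deviation principle for the uniform norm, with speed $1/\e$ and good rate function $\int_0^tL(\dot\gamma)\,ds$; see \cite{deA}. The level sets of the rate function are compact sets of continuous paths.

By \eqref{eq:beta} and approximation by step functions, $\cB_\e\to\cB$ uniformly on each level set. By the Lipschitz bound, $\cB_\e-\cB$ is also small on a small neighborhood of that set. The complement of this neighborhood makes a negligible contribution to \eqref{eq:FK} when the level is large. Varadhan's lemma \cite[Theorem 4.3.1]{DZ}, applied to the bounded continuous functional $\cB$, therefore gives
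\[
u_\e(t,x)\longrightarrow\inf_{\gamma(t)=x}\Big\{\cB(\gamma)+\int_0^tL(\dot\gamma)\,ds\Big\}=u(t,x).\qedhere
\]
\end{proof}

\subsection{Proofs of Lemmas \ref{lem:kernel} and \ref{lem:mass}: the \emph{a priori} bounds}

\begin{proof}[Proof of Lemma \ref{lem:kernel}]
Write $\sigma=\sigma_\e$. We use two standard properties of regular variation \cite[Theorems 1.5.2 and 1.5.6]{BGT}. First,
\[
\e g(a/\sigma)=\frac{g(a/\sigma)}{g(1/\sigma)}\longrightarrow a^\alpha\qquad\text{locally uniformly in }a\in(0,\infty).
\]
Second, for $\theta\in(\alpha,1)$ there is $s_0$ such that $\e g(a/\sigma)\ge a^\theta/2$ whenever $s_0\sigma\le a\le1$.

We have $J_\e(h)=|h|^{-d}\exp\big(-(1+o(1))\,g(|h|/\sigma)\big)$, locally uniformly in $h\ne0$. The first property thus gives the second assertion of the lemma.

Fix $\kappa'\in(\kappa,1)$. We claim that, for small $\e$,
\begin{equation}\label{eq:dom}
\kappa'F_\Lambda(\sigma z)\le\e g(|z|)\qquad\text{for all }|z|\ge s_0 .
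\end{equation}
Let $a=\sigma|z|$. Choose $a_0\le1$ such that $a^\theta/2\ge\Lambda a$ for $a\le a_0$, and $a_1\ge1$ such that $F_\Lambda$ is constant outside $B(0,a_1)$. Then \eqref{eq:dom} follows from the second property if $a\le a_0$, from the first if $a_0\le a\le a_1$, and from the monotonicity of $g$ if $a\ge a_1$.

The integral in the lemma equals $\int\big(e^{\kappa F_\Lambda(\sigma z)/\e}-1\big)J(z)\,dz$. The exponent is at most $\Lambda|z|\,\sigma g(1/\sigma)$, which tends to zero locally uniformly because $\alpha<1$. By \eqref{eq:dom}, the integrand is at most $|z|^{-d}e^{-cg(|z|)}$ for large $|z|$. This is integrable, since $g(s)\ge c\ln s$ for large $s$. We conclude by dominated convergence.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:mass}]
In the thin--tailed case $\omega_\e=O(\e)$. In the fat--tailed case, Lemma \ref{lem:kernel} with $\Lambda=1$ gives $\omega_\e=o(\e)$, because $F_1=\varrho$.

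The Cauchy--Lipschitz theorem in $L^1\cap C_b$ gives a unique local solution, which is positive by \eqref{eq:FK}. Let $N=\int n_\e$ and $N_\Omega=\int_\Omega n_\e$. By \eqref{eq:CS},
\[
\e N'\le(\|r\|_\infty+r_0)N_\Omega-cN_\Omega^2-r_0N\le C-r_0N .
\]
Hence $N$ is bounded, $R_\e$ is bounded, and the solution is global.

Finally, let $\chi=\min\{1,\dist(\cdot,\Omega)\}$. Then $|\chi(x+h)-\chi(x)|\le\varrho(h)$, and $R_\e\le-r_0$ wherever $\chi>0$. Therefore
\[
\e\frac d{dt}\int\chi n_\e\le\omega_\e N-r_0\int\chi n_\e ,
\]
and the second bound follows from Gr\"onwall's lemma.
\end{proof}

\end{document}
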